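\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title[Cutoff with bounded window]{Cutoff with bounded window for random walk on irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random walk on the irreducible representations of $GL(n,q)$, driven by the permutation representation on vectors, is known to have a cutoff with bounded window. We show that this is a general phenomenon. It holds in total variation for every subgroup of $GL(n,q)$, with absolute constants. It holds in separation distance for every completely reducible subgroup without large alternating sections. It also holds in total variation for the walk driven by any primitive complex representation of a group without large alternating sections, and so for all primitive representations of solvable groups. The proofs do not locate the mixing time. They use a positive definite function on $G\times G$ and random unitaries in the commutant of a tensor power.
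\end{abstract}

\maketitle

\section{Introduction}

Tensor powers of a faithful representation of a finite group $G$ eventually resemble the regular representation, apart from the action of scalars. Fulman \cite{F1}, \cite{F2} asked how fast this happens and whether the change is abrupt. The question is dual to the convergence rate problem for random walk on $G$, and it concerns the following Markov chain on the set $\Irr(G)$ of irreducible complex representations. Given a representation $\eta$, move from $\lambda$ to $\rho$ with probability
\[ K(\lambda,\rho)=\frac{d_\rho\, m_\rho(\lambda\otimes\eta)}{d_\lambda d_\eta}, \]
where $d$ denotes dimension and $m_\rho$ the multiplicity of $\rho$. The Plancherel measure $\pi(\lambda)=d_\lambda^2/|G|$ is stationary. Let $\mu_r$ be the distribution after $r$ steps from the trivial representation. Its separation and total variation distances from $\pi$ are
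\[ s(r)=\max_\lambda\left[1-\frac{\mu_r(\lambda)}{\pi(\lambda)}\right],\qquad
\Delta(r)=\frac12\sum_\lambda|\mu_r(\lambda)-\pi(\lambda)|. \]
If nonidentity elements of $G$ act as scalars in $\eta$, then $\pi$ must be conditioned on their action; see Section \ref{prelim}.

Our model case is $G=GL(n,q)$, with $\eta$ the permutation representation on $\F_q^n$. Fulman \cite{F2} proved that $s(r)=1$ for $r<n$ (unless $G=GL(1,2)$), and that for fixed $c\ge0$
\[ \lim_{n\to\infty}s(n+c)=1-\prod_{j\ge1}(1-q^{-(c+j)}). \]
So the walk needs $n$ steps, and the whole transition takes place in a window of boundedly many steps. The same is true in total variation \cite{F1}. Fulman, Larsen and Tiep \cite{FLT} obtained sharp total variation results for Weil representations of classical groups, and modular versions of the chain are studied in \cite{BDLT}. Each of these analyses rests on detailed knowledge of a particular group.

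This paper proves cutoff with bounded window for classes of groups where no such knowledge is available. A \emph{section} of $G$ is a quotient of a subgroup. Solvable groups have no section $A_5$.

\begin{theorem}\label{sep}
For every $m\ge5$ there is an integer $w=w(m)$ with the following property. Let $G\le GL(n,q)$ be completely reducible with no section $A_m$, and let $\eta$ be its permutation representation on $\F_q^n$. Then for all $r\ge0$,
\begin{equation}\label{root}
1-s(r+w)\ \ge\ \sqrt{1-s(r)}.
\end{equation}
\end{theorem}

Let $t$ be the first time at which $s(t)\le1/2$. Iterating \eqref{root} gives
\[ s(t+kw)\le 2^{-k},\qquad s(t-1-kw)\ge1-2^{-2^k} \]
for all $k\ge 0$ for which the times are nonnegative. Thus every sequence of such groups with $t\to\infty$ has a separation cutoff with bounded window. The shape of both tails is correct: for the diagonal group $\{\pm1\}^n$ with $q$ odd, one has $1-s(r)=(1-q^{-r})^n$.

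In total variation no hypothesis on the group is needed, and the vector space may be replaced by any finite group.

\begin{theorem}\label{aut}
Let $N$ be a finite group, let $G\le\Aut(N)$, and let $\eta$ be the permutation representation of $G$ on $N$. Then with $w=2$ and for all $r,k\ge0$,
\begin{equation}\label{window}
\Delta(r+kw)\ \le\ (0.95)^k\sqrt{\frac{\Delta(r)}{1-\Delta(r)}}.
\end{equation}
\end{theorem}

If $t$ is now the first time at which $\Delta(t)\le1/2$, then \eqref{window} gives
\[ \Delta(t+kw)\le(0.95)^k,\qquad \Delta(t-1-kw)\ge1-4(0.95)^{2k}. \]
Theorem \ref{aut} covers all subgroups of $GL(n,q)$, all permutation groups acting on subsets, and the conjugation representation of every finite group.

The third result concerns irreducible $\eta$. An irreducible representation is \emph{primitive} if it is not induced from a proper subgroup.

\begin{theorem}\label{prim}
For every $m\ge5$ there is an integer $w=w(m)$ such that \eqref{window} holds for every finite group $G$ with no section $A_m$ and every primitive representation $\eta$ of $G$.
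\end{theorem}

Neither hypothesis can be omitted. A faithful two dimensional representation of a dihedral group gives a diffusive walk on a path, which has no cutoff. The $(n-1)$-dimensional representation of $S_n$ has relaxation time of order $n$, so its window is unbounded.

The proofs have two main ingredients.

\begin{enumerate}
\item For separation, the method of \cite{F2} is to find the representation at which the maximum is attained. Already for subgroups of $\{\pm1\}^n$ this would mean finding the least likely syndrome of an arbitrary binary code. Instead we compare two copies of the walk with one slightly shorter copy. This reduces \eqref{root} to the positive definiteness of one function on $G\times G$, a property that passes to subgroups. The idea of changing variables in two copies comes from the work of Regev and Stephens-Davidowitz \cite{RS} on Gaussian sums over lattices.

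\item For total variation, Pedrotti and Salez \cite{PS} showed that the window is controlled by the contraction of chi-square distance relative to the moving measure $\mu_r$. We prove such a contraction by constructing random unitaries which commute with $G$ and use boundedly many new tensor factors to randomize all the old ones at once.
\end{enumerate}

Among other general results, Diaconis and Saloff-Coste \cite{DS} characterized separation cutoff for birth-death chains, and Blachar, Hermon and Salez \cite{BHS} characterized total variation cutoff for sparse walks on abelian groups. The two kinds of cutoff do not imply each other \cite{HLP}. A combinatorial relative of Theorem \ref{aut} is Rossman's theorem \cite{Ro} that monotone properties of subspaces of $\F_q^n$ have thresholds of bounded width.

Our theorems do not say where the cutoff occurs. We also leave open whether \eqref{root} holds for all linear groups with an absolute $w$, and whether all primitive representations with diverging mixing time have a cutoff. The classification of finite simple groups is used only through facts (F1)--(F4) below. It is not needed for Theorem \ref{aut} or for solvable groups.

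Section \ref{prelim} contains background. Section \ref{secsep} proves Theorem \ref{sep}. Section \ref{sectv} introduces the random unitaries and proves Theorem \ref{aut}. Section \ref{secprim} proves Theorem \ref{prim}.

\section{Preliminaries}\label{prelim}

Write $\phi_\lambda=\chi^\lambda/d_\lambda$ for the character ratio of $\lambda$, and put $\phi=\phi_\eta$. One has $\mu_r(\lambda)=d_\lambda m_\lambda(\eta^{\otimes r})/d_\eta^r$, so
\begin{equation}\label{density}
f_r(\lambda):=\frac{\mu_r(\lambda)}{\pi(\lambda)}=\sum_{g\in G}\phi(g)^r\,\overline{\phi_\lambda(g)}.
\end{equation}

Let $Z$ be the normal subgroup of elements acting as scalars in $\eta$. Let $\pi_r$ be $\pi$ conditioned on the event that each $z\in Z$ acts on $\lambda$ as the scalar $\phi(z)^r$. This event has probability $1/|Z|$ and contains the support of $\mu_r$, and $\pi_rK=\pi_{r+1}$. In general $\Delta(r)$ means the total variation distance between $\mu_r$ and $\pi_r$; note that $\Delta(r)<1$. In Theorems \ref{sep} and \ref{aut}, $Z=1$ and $\pi_r=\pi$.

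Write $\chi^2(\nu|\mu)=\sum_\lambda\nu(\lambda)^2/\mu(\lambda)-1$, and let $\theta=\max_{g\notin Z}|\phi(g)|$, with $\theta=0$ if $Z=G$. The next lemma is a discrete time form of the argument of Pedrotti and Salez.

\begin{lemma}[cf. \cite{PS}]\label{ps}
Suppose that $\theta^w\le\gamma$, and that
\[ \chi^2(\nu K^w|\mu_{r+w})\le\gamma^2\chi^2(\nu|\mu_r) \]
for all $r$ and all probability measures $\nu$ on the support of $\mu_r$. Then
\[ \Delta(r+kw)\le\gamma^k\sqrt{\Delta(r)/(1-\Delta(r))}. \]
\end{lemma}

\begin{proof}
For a probability measure $\nu$ put $\hat\nu=\sum_\lambda\nu(\lambda)\phi_\lambda$, so that $\widehat{\nu K}=\hat\nu\phi$. If $\nu$ lives on the support of $\pi_r$, the orthogonality relations give $\chi^2(\nu|\pi_r)=|Z|^{-1}\sum_{g\notin Z}|\hat\nu(g)|^2$. Hence $\chi^2(\nu K|\pi_{r+1})\le\theta^2\chi^2(\nu|\pi_r)$.

Take $\nu=\min(\mu_r,\pi_r)/(1-\Delta(r))$. Its densities with respect to $\mu_r$ and $\pi_r$ are at most $1/(1-\Delta(r))$. So $\chi^2(\nu|\mu_r)$ and $\chi^2(\nu|\pi_r)$ are at most $\Delta(r)/(1-\Delta(r))$. After $kw$ steps both bounds are multiplied by $\gamma^{2k}$. Total variation distance is at most $\frac12\sqrt{\chi^2}$, and the triangle inequality through $\nu K^{kw}$ finishes the proof.
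\end{proof}

A function $\psi$ on a finite group is \emph{positive definite} if $\sum_x\psi(x)x$ is a positive semidefinite operator in the regular representation. Equivalently, $\psi(x)=\langle xv,v\rangle$ for a vector $v$ in some unitary representation. Positive definite functions are closed under pointwise products and under pullback by homomorphisms, and they satisfy $\sum_x\psi(x)\ge0$.

We use the following published facts. Here $c$ depends only on $m$, and $C$ is absolute.

\begin{enumerate}
\item[(F1)] A nonabelian finite simple group with no section $A_m$ has order at most $c$ or is of Lie type of rank at most $c$. This follows from the classification.
\item[(F2)] A primitive permutation group of degree $k$ with no section $A_m$ has order at most $k^c$ (Babai, Cameron and P\'alfy \cite{BCP}).
\item[(F3)] A simple group as in (F1) is generated by at most $c$ conjugates of any nonidentity element (Hall, Liebeck and Seitz \cite{HLS}).
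\item[(F4)] For a quasisimple group of Lie type over $\F_q$, every nontrivial irreducible character ratio has absolute value at most $Cq^{-1/2}$ at every noncentral element (Gluck \cite{Gl}).
\end{enumerate}

\section{Linear groups: separation distance}\label{secsep}

In this section $G\le GL(V)$, where $V$ is a finite vector space, and $\eta$ is the permutation representation on $V$. Thus $\phi(g)=|C_V(g)|/|V|$, where $C_V(g)$ is the fixed space. Since $C_V(ab^{-1})\supseteq C_V(a)\cap C_V(b)$, one has $\phi(ab^{-1})\ge\phi(a)\phi(b)$. For integers $r\ge0$ and $w\ge1$ define a function on $G\times G$ by
\[ L(a,b)=\frac{\phi(a)^{r+w}\,\phi(b)^{r+w}}{\phi(ab^{-1})^r}. \]
It is invariant under inversion, $L(1,1)=1$, and
\begin{equation}\label{Lbound}
0<L(a,b)\le\phi(a)^w\phi(b)^w.
\end{equation}
The upper bound does not depend on $r$.

\begin{lemma}\label{twocopies}
If $L$ is positive definite, then $(1-s(r+w))^2\ge1-s(r)$.
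\end{lemma}

\begin{proof}
Let $\alpha=1-s(r)=\min_\lambda f_r(\lambda)$, and let $\delta$ be the indicator function of the identity. By \eqref{density},
\[ \phi^r-\alpha\delta=\sum_\rho\pi(\rho)(f_r(\rho)-\alpha)\phi_\rho, \]
and the coefficients are nonnegative. Each function $(a,b)\mapsto\phi_\rho(ab^{-1})$ is positive definite on $G\times G$, being the matrix coefficient of the identity operator in $\End(\rho)$. Therefore, for any $\lambda$,
\[ \bigl[\phi(ab^{-1})^r-\alpha\delta(ab^{-1})\bigr]\,L(a,b)\,\overline{\phi_\lambda(a)}\,\phi_\lambda(b) \]
is positive definite, and its sum over $G\times G$ is nonnegative. By \eqref{density} this says that
\[ f_{r+w}(\lambda)^2\ \ge\ \alpha\sum_{a\in G}\phi(a)^{2r+2w}|\phi_\lambda(a)|^2\ \ge\ \alpha. \]
Now minimize over $\lambda$.
\end{proof}

The hypothesis of Lemma \ref{twocopies} is inherited by subgroups, so it is enough to verify it for convenient overgroups. Let $\tau$ be a positive integer. Call a linear group $H\le GL(U)$ with $U\neq0$, or a permutation group $T\le S_k$ with $k\ge2$, \emph{$\tau$-small} if respectively
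\[ \sum_{1\ne h\in H}\phi(h)^\tau\le\frac18,\qquad\sum_{1\ne\sigma\in T}2^{-\tau|\supp\sigma|}\le\frac18. \]
Here $\supp\sigma$ is the set of points moved by $\sigma$. A \emph{$\tau$-tower} is a linear group $H_j\le GL(U_j)$, $j\ge0$, obtained from a $\tau$-small $H_0\le GL(U_0)$ by setting
\[ H_i=H_{i-1}\wr T_i,\qquad U_i=U_{i-1}^{\oplus k_i}, \]
with each $T_i\le S_{k_i}$ $\tau$-small. The point of the next result is that $w$ does not depend on the height of the tower.

\begin{prop}\label{tower}
For a $\tau$-tower and $w=20\tau$, the function $L$ is positive definite for every $r\ge0$.
\end{prop}

\begin{proof}
Smallness implies $|H_0|\le|U_0|^\tau$ and $|T_i|\le2^{\tau k_i}$. Since $\log_2|U_i|\ge2^i$,
\[ \frac{\log|H_i|}{\log|U_i|}\le\frac{\log|H_{i-1}|}{\log|U_{i-1}|}+\frac{\tau}{2^{i-1}}, \]
and so $|H_i|\le|U_i|^{3\tau}$ for all $i$.

We prove by induction that the self-adjoint element $\mathcal L=\sum_xL(x)x$ of the group algebra of $H_i\times H_i$ satisfies
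\[ \mathcal L\ge2|U_i|^{-2}. \]
For $i=0$, \eqref{Lbound} shows that the nonidentity coefficients sum to at most $(9/8)^2-1<1/2$. Hence $\mathcal L\ge1/2\ge2|U_0|^{-2}$.

Suppose that the bound holds for $H\le GL(U)$, and consider the next group $H\wr T$ acting on $k$ blocks. Put $u=|U|$ and $\beta=2u^{-2}$. For $1\le l\le k$ let $\mathcal L_l\ge\beta$ be the element belonging to the copy of $H\times H$ on block $l$. These elements commute. Set $D_M=\prod_{l\in M}\mathcal L_l$ for $M\subseteq\{1,\dots,k\}$, and $D=D_{\{1,\dots,k\}}$.

Fix $(\sigma,\sigma')\in T\times T$ and let $M=\supp\sigma\cup\supp\sigma'$. If $a,b$ have permutation parts $\sigma,\sigma'$, they preserve the sum of the blocks in $M$ and each of the remaining blocks. The value $L(a,b)$ factors accordingly. So the terms of $\mathcal L$ with these permutation parts add up to
\[ B_{\sigma,\sigma'}\prod_{l\notin M}\mathcal L_l, \]
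where $B_{\sigma,\sigma'}$ is the sum of the $|H|^{2|M|}$ terms that act trivially on all blocks outside $M$. In particular $B_{\sigma,\sigma'}$ commutes with $\mathcal L_l$ for $l\notin M$. It follows that
\begin{equation}\label{relative}
D^{-1/2}\mathcal LD^{-1/2}=1+\sum_{(\sigma,\sigma')\ne(1,1)}D_M^{-1/2}B_{\sigma,\sigma'}D_M^{-1/2}.
\end{equation}

A vector fixed by $a$ is determined by one block from each cycle of $\sigma$, so $\phi(a)\le u^{-|\supp\sigma|/2}$. Thus $\phi(a)\phi(b)\le u^{-|M|/2}$. By \eqref{Lbound}, the $(\sigma,\sigma')$ term of \eqref{relative} has operator norm at most
\[ \bigl(\beta^{-1}|H|^2u^{-w/2}\bigr)^{|M|}\le u^{(2-4\tau)|M|}\le2^{-2\tau|M|}\le2^{-\tau|\supp\sigma|}\,2^{-\tau|\supp\sigma'|}. \]
These norms sum to at most $(9/8)^2-1<1/2$. Therefore
\[ \mathcal L\ge D/2\ge\beta^k/2\ge2u^{-2k}, \]
as $k\ge2$. This completes the induction.
\end{proof}

\begin{theorem}\label{septower}
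Suppose that $V$ is a direct sum of $G$-invariant subspaces, on each of which $G$ acts as a subgroup of a $\tau$-tower. Then \eqref{root} holds with $w=20\tau$.
\end{theorem}

\begin{proof}
The function $L$ for $V$ is the product of the functions for the summands. Each factor is the pullback of a positive definite function by Proposition \ref{tower}. Apply Lemma \ref{twocopies}.
\end{proof}

It remains to show that the primitive pieces are small. This uses familiar arguments on bases and fixed spaces; compare \cite{GSS}, \cite{HLS}.

\begin{lemma}\label{small}
There is $\tau=\tau(m)$ such that the following groups are $\tau$-small whenever they have no section $A_m$:
\begin{enumerate}
\item primitive permutation groups $T\le S_k$, $k\ge2$;
\item irreducible primitive linear groups $H\le GL(U)$ over a prime field.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), there is a set $B$ of at most $\log_2|T|$ points whose pointwise stabilizer is trivial. The support of any $\sigma\ne1$ meets every translate of $B$. Averaging over translates gives $|\supp\sigma|\,|B|\ge k$. By (F2) the sum to be bounded is at most $k^c2^{-\tau k/(c\log_2k)}$, which is below $1/8$ for all $k\ge2$ once $\tau$ is large.

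For (2), applying (F2) to the affine group $U\rtimes H$ gives $|H|\le|U|^c$. Let $\nu(h)$ be the codimension of $C_U(h)$. It suffices to show that $\nu(h)\ge\dim U/(4c)$ for $h\ne1$, where we take $c\ge1$. Note that $\nu([h,x])\le2\nu(h)$.

By Clifford's theorem every normal subgroup of $H$ acts homogeneously on $U$. So an abelian normal subgroup is cyclic, and its nonidentity elements fix no nonzero vector. Let $F$ and $F^*$ be the Fitting and generalized Fitting subgroups of $H$. Since $C_H(F^*)\le F^*$, either $h$ or some commutator $[h,x]$ is a nonidentity element $h_1$ of $F^*$.

Suppose that $h_1$ fails to centralize a component $E$ of $H$. As $E$ is perfect and normal in $F^*$, some $h_2=[h_1,x]$ with $x\in E$ is a noncentral element of $E$. By (F3), at most $c$ conjugates of $h_2$ generate $E$. The space $C_U(E)$ is a submodule of the faithful homogeneous $F^*$-module $U$, so it is zero. Hence $\nu(h_2)\ge\dim U/c$.

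Otherwise $h_1$ centralizes all components, so $h_1\in F$. Every characteristic abelian subgroup of $F$ is cyclic. By P. Hall's description of such nilpotent groups \cite[(23.9)]{As}, $F'$ is cyclic. Either $h_1\in Z(F)$, or some $[h_1,x]$ is a nonidentity element of $F'$. In both cases we have an element $h_2$ with $\nu(h_2)=\dim U$.

In every case $\nu(h)\ge\nu(h_2)/4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
View $V=\F_q^n$ over the prime field, where it is still completely reducible. If an irreducible summand is imprimitive, choose a system of imprimitivity with the least number $k\ge2$ of blocks. Then $G$ acts on the summand as a subgroup of $H\wr T$. Here $T\le S_k$ is the primitive group induced on the blocks, and $H$ is the irreducible group induced on one block by its stabilizer. Both are sections of $G$. Repeat this with $H$ until a primitive linear group is reached. By Lemma \ref{small}, $G$ acts on the summand as a subgroup of a $\tau(m)$-tower, and Theorem \ref{septower} applies.
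\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem \ref{sep} also holds for any group of permutation matrices with no section $A_m$, completely reducible or not. On each orbit of coordinates, use a tower with $H_0=1$.
\item Every subgroup of $GL(b,q)$ is $(2b+4)$-small, since at most $q^{2bj}$ matrices have rank $j$. So Theorem \ref{septower} gives a window of order $b$ for every block diagonal group with blocks of size at most $b$, without the classification.
\end{enumerate}

\section{Linear groups: total variation distance}\label{sectv}

From now on $V$ is a finite dimensional complex Hilbert space. We write $\tr$ for the normalized trace and give spaces of operators the inner product $\langle X,Y\rangle=\tr(X^*Y)$. For a unitary $R$ on $V^{\otimes r}\otimes V^{\otimes w}$ define a linear map on $\End(V^{\otimes r})$ by
\[ A_R(X)=(\mathrm{id}\otimes\tr)\bigl(R(X\otimes I)R^*\bigr). \]
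It is a contraction, it fixes $I$, and it preserves the space of traceless operators.

Call a group of unitaries of $V$ \emph{$w$-scrambling} if
\begin{enumerate}
\item[(i)] $|\tr g|^w\le1/2$ for every nonscalar $g$ in the group;
\item[(ii)] for every $r$ there is a random unitary $R$ on $V^{\otimes(r+w)}$, commuting with every $g^{\otimes(r+w)}$, such that $\|\E A_R(X)\|\le\frac45\|X\|$ for all traceless $X$.
\end{enumerate}
The property depends only on the image of the group in $PU(V)$. It passes to subgroups and to larger $w$. It also passes to tensor products. Indeed, on $V_1\otimes V_2$ take $R=R_1\otimes R_2$ with independent factors, so that $\E A_R=\E A_{R_1}\otimes\E A_{R_2}$.

\begin{prop}\label{scramble}
If $\eta(G)$ is $w$-scrambling, then \eqref{window} holds.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{ps} with $\gamma=0.95$. Condition (i) gives $\theta^w\le1/2$.

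Let $\Lambda_r$ be the state of the walk at time $r$. Given $\nu$, put $F=\nu/\mu_r-1$ and $F'=\nu K^w/\mu_{r+w}-1$. Then $F'(\Lambda_{r+w})=\E[F(\Lambda_r)\mid\Lambda_{r+w}]$. Let $X$ act on the $\lambda$-isotypic component of $V^{\otimes r}$ as the scalar $F(\lambda)$, and define $X'$ on $V^{\otimes(r+w)}$ from $F'$ in the same way. Then $X$ is traceless,
\[ \|X\|^2=\chi^2(\nu|\mu_r),\qquad\|X'\|^2=\chi^2(\nu K^w|\mu_{r+w}). \]
Counting dimensions of isotypic components gives
\[ \langle X\otimes I,X'\rangle=\E[F(\Lambda_r)F'(\Lambda_{r+w})]=\|X'\|^2. \]
So $X\otimes I=X'+Y$ with $Y$ orthogonal to $X'$.

A unitary $R$ commuting with $G$ preserves isotypic components, so it commutes with $X'$. Hence
\[ \langle X,A_R(X)\rangle=\|X'\|^2+\langle Y,RYR^*\rangle\ge\|X'\|^2-\|Y\|^2=2\|X'\|^2-\|X\|^2. \]
Taking expectations and using (ii) gives $\|X'\|^2\le0.9\|X\|^2\le\gamma^2\|X\|^2$.
\end{proof}

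The next lemma lets us use the same randomness in many tensor factors.

\begin{lemma}\label{shared}
Let $B$ be a random contraction of a Hilbert space which fixes a unit vector $e$ and preserves $e^\perp$. Suppose that $\E\|Bf\|^2\le\gamma^2\|f\|^2$ for $f\in e^\perp$. Then for every $n$, the operator $\E[B^{\otimes n}]$ has norm at most $\gamma$ on the orthogonal complement of $e^{\otimes n}$.
\end{lemma}

\begin{proof}
The complement is an orthogonal sum of invariant tensor products of copies of $\mathbb Ce$ and $e^\perp$. In each of these some factor, say the $i$th, is $e^\perp$. Let $B_i$ denote $B$ acting in that factor alone. For $f$ in this summand,
\[ \|\E B^{\otimes n}f\|^2\le\E\|B^{\otimes n}f\|^2\le\E\|B_if\|^2\le\gamma^2\|f\|^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
We show that $\Aut(N)$ is $2$-scrambling on $V=\mathbb C[N]$. Condition (i) holds since the fixed points of a nontrivial automorphism form a proper subgroup.

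Choose $a,b\in\{0,1\}^r$ uniformly and independently. For $x\in N^r$ put $p_a(x)=x_1^{a_1}\cdots x_r^{a_r}$. Let $R$ permute the basis $N^{r+2}$ of $V^{\otimes(r+2)}$ by
\[ (x_1,\dots,x_r,\,y,\,z)\longmapsto(x_1z^{b_1},\dots,x_rz^{b_r},\ y\,p_a(x),\ z). \]
This commutes with $\Aut(N)$. Write $xz^b$ for the first $r$ coordinates on the right. On matrix units,
\[ \E A_R(e_{x,x'})=\mathbb P\bigl(p_a(x)=p_a(x')\bigr)\cdot\E\,e_{xz^b,\,x'z^b}, \]
where $z$ is uniform on $N$. This map preserves both the diagonal and the off-diagonal matrices.

If $x\ne x'$, let $i$ be the first index at which they differ. Given the other coordinates of $a$, at most one value of $a_i$ makes $p_a(x)=p_a(x')$. So the probability above is at most $1/2$. The second factor comes from an average of unitary conjugations, and hence $\E A_R$ has norm at most $1/2$ on off-diagonal matrices.

Identify the diagonal matrices with $L^2(N)^{\otimes r}$. There $\E A_R=\E[B_z^{\otimes r}]$, where $B_zf(x)=\frac12(f(x)+f(xz^{-1}))$. If $f$ has mean zero, then $\E\|B_zf\|^2=\frac12\|f\|^2$. By Lemma \ref{shared} the norm on traceless diagonal matrices is at most $1/\sqrt2<4/5$. Apply Proposition \ref{scramble}.
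\end{proof}

\noindent{\bf Remark:} The eigenvalue bound $4\Delta(r)^2\le\sum_{g\ne1}\phi(g)^{2r}$ used in \cite{F1} cannot prove Theorem \ref{aut}. Let $E\le GL(n+1,q)$ be the group of $q^n$ transvections with a given axis, and let $G=GL(k,q)\times E$ act on the direct sum of the natural modules. On $E$ one has $\phi^r=q^{-r}+(1-q^{-r})\delta$, so the walk for $G$ mixes in $k+O(1)$ steps. But the eigenvalue sum is at least $(q^n-1)q^{-2r}$, and $n$ may be arbitrarily large compared with $k$.

\section{Primitive representations}\label{secprim}

A primitive representation is a tensor product of factors of two kinds. We treat each kind and then recall the decomposition. The first is a Clifford group; for a full description of the commutant of its tensor powers, see \cite{GNW}.

\begin{lemma}\label{clifford}
Let $A\le PU(V)$ be an elementary abelian $p$-group whose lifts span $\End(V)$. Then the normalizer of $A$ is $5$-scrambling.
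\end{lemma}

\begin{proof}
Write $A$ additively and choose unitary lifts $W(a)$ with $W(a)^p=I$ and $W(0)=I$. Then $W(b)W(a)=\zeta(a,b)W(a)W(b)$ for a bicharacter $\zeta$ with values in the $p$th roots of unity. It is nondegenerate because the $W(a)$ span $\End(V)$. So $\tr W(a)=0$ for $a\ne0$, and the $W(a)$ are an orthonormal basis. An element $g$ of the normalizer preserves $\zeta$ and satisfies
\[ gW(a)g^{-1}=c_g(a)W(ga),\qquad c_g(a)^p=1. \]

The trace of conjugation by $g$ gives $|\tr g|^2=|A|^{-1}\sum_{ga=a}c_g(a)$. This is at most $1/p$ if $g$ acts nontrivially on $A$. If $g$ acts trivially and is not scalar, then $c_g$ is a nontrivial character and the sum is zero. This proves (i).

Choose a nonzero $u\in\F_p^4$ with $\sum u_i=\sum u_i^2=0$. For odd $p$ one exists by the Chevalley--Warning theorem. For $p=2$ take $u=(1,1,1,1)$. Put $M(a)=\bigotimes_{i=1}^4W(a)^{u_i}$. We claim that $M$ is a linear representation of $A$. Write $W(a)W(b)=\kappa W(a+b)$. Raising to the $j$th power gives
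\[ W(a)^jW(b)^j=\kappa^j\zeta(a,b)^{-\binom j2}W(a+b)^j. \]
Taking $j=p$ shows that $\kappa^p=1$ for odd $p$, and $\kappa^4=1$ for $p=2$. The product of the scalars for $j=u_1,\dots,u_4$ is therefore $1$, proving the claim.

Since $\sum u_i=0$, conjugation by $g^{\otimes4}$ takes $M(a)$ to $M(ga)$. Also $\tr M(a)=0$ for $a\ne0$. Let $P_b$ be the projection onto the subspace where each $M(a)$ acts as $\zeta(a,b)$. Then $\tr P_b=1/|A|$, and conjugation by $g^{\otimes 4}$ takes $P_b$ to $P_{gb}$.

Choose $v_1,\dots,v_r\in\F_p$ uniformly and independently, let $v_{r+1}=-\sum_{i\le r}v_i$, and set
\[ R=\sum_{b\in A}W(b)^{v_1}\otimes\cdots\otimes W(b)^{v_{r+1}}\otimes P_b. \]
This unitary commutes with $g^{\otimes(r+5)}$, since the phases $c_g(b)^{v_i}$ cancel. The map $A_R$ multiplies $W(a_1)\otimes\cdots\otimes W(a_r)$ by
\[ \frac1{|A|}\sum_b\zeta\Bigl(\sum_{i\le r}v_ia_i,\,b\Bigr), \]
which is the indicator of $\sum v_ia_i=0$. If some $a_i\ne0$, this event has probability at most $1/p$. This proves (ii).
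\end{proof}

The second kind is a wreath product in its tensor action. The number of factors does not enter the bound.

\begin{lemma}\label{wreath}
Let $J\le PU(W)$ be finite with $\dim W\ge2$, and let $\tau$ be a positive integer with $\sum_{1\ne j\in J}|\tr j|^\tau\le1/2$. Then for every $n$ the group $J\wr S_n$ is $3\tau$-scrambling on $W^{\otimes n}$.
\end{lemma}

\begin{proof}
Put $d=\dim W$ and $w=3\tau$. An element permuting the factors nontrivially has $|\tr g|\le1/d$. Any other nonscalar element has $|\tr g|^\tau\le1/2$. This proves (i).

Let $\tilde J$ be the preimage of $J$ in $SU(W)$ and $Z$ its group of scalars. Let $Q_t$ be the representation of $\tilde J$ induced from the character $z\mapsto z^t$ of $Z$. It has dimension $|J|$ and contains $d_\lambda$ copies of each irreducible $\lambda$ with this central character. By \eqref{density} and the hypothesis, for $t\ge\tau$ every such $\lambda$ has multiplicity at least $d^td_\lambda/(2|J|)$ in $W^{\otimes t}$.

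In particular all of them occur when $t=\tau$, so $d^\tau\ge\sum d_\lambda\ge|J|^{1/2}$. Thus $\xi=d^w/(2|J|)\ge1$, and $W^{\otimes w}$ contains $\lfloor\xi\rfloor$ copies of $Q_w$. This gives mutually orthogonal projections $P_j$, $j\in J$, on $W^{\otimes w}$, which $J$ permutes by left multiplication of the index, and for which
\[ \alpha:=\sum_j\tr P_j=\frac{\lfloor\xi\rfloor}{2\xi}\in[1/4,1/2]. \]

Let $x$ be a Haar distributed unitary on $W^{\otimes r}$, let $x_j$ be its conjugate by $j^{\otimes r}$, and put
\[ R_x=\sum_{j\in J}x_j\otimes P_j+I\otimes\Bigl(I-\sum_jP_j\Bigr). \]
This unitary commutes with $\tilde J$. Moreover $A_{R_x}=(1-\alpha)\,\mathrm{id}+\alpha C_x$, where $C_x(X)=|J|^{-1}\sum_jx_jXx_j^*$. For traceless $X$ one has $\E C_x(X)=0$, and so
\[ \E\|A_{R_x}(X)\|^2\le\bigl((1-\alpha)^2+\alpha^2\bigr)\|X\|^2\le\tfrac58\|X\|^2. \]

Identify $(W^{\otimes n})^{\otimes(r+w)}$ with $(W^{\otimes(r+w)})^{\otimes n}$ and take $R=R_x^{\otimes n}$. The same $x$ is used in every factor, so $R$ commutes with $S_n$ as well as with $\tilde J^n$. Since $A_R=A_{R_x}^{\otimes n}$ and $\sqrt{5/8}<4/5$, Lemma \ref{shared} proves (ii).
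\end{proof}

\begin{lemma}\label{simple}
There is $\tau=\tau(m)$ with the following property. Let $S\le PU(W)$ be a nonabelian finite simple group which acts irreducibly and has no section $A_m$. Then its normalizer $J$ in $PU(W)$ is finite, and $\sum_{1\ne j\in J}|\tr j|^\tau\le1/2$.
\end{lemma}

\begin{proof}
An element centralizing $S$ in $PU(W)$ defines, by commutators of lifts, a homomorphism from $S$ to the scalars. This is trivial, so the element is trivial by Schur's lemma. Hence $J\le\Aut(S)$. For bounded $|S|$ there are only finitely many pairs $(J,W)$, and the claim is clear. By (F1) we may therefore assume that $S$ is of Lie type of bounded rank over $\F_q$, with $q$ large.

Let $1\ne j\in J$. By Schur's lemma the average of $hj^{-1}h^{-1}$ over $h\in S$ is scalar, so
\[ |\tr j|^2=\frac1{|S|}\sum_{h\in S}\tr(jhj^{-1}h^{-1})\le Cq^{-1/2}+\frac1{|S:C_S(j)|}. \]
Here we compute with lifts and apply (F4) to the terms with $h\notin C_S(j)$.

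The index $|S:C_S(j)|$ exceeds the degree $e$ of some nontrivial irreducible character of $S$. The orthogonality relations and (F4) give $1\le e^2(|S|^{-1}+C^2/q)$. Hence $|\tr j|^2=O(q^{-1/2})$. Since $|J|\le|\Aut(S)|\le q^{c'}$ with $c'$ depending only on $m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
Let $w=\max(5,3\tau)$, with $\tau$ from Lemma \ref{simple}. Replace $G$ by its image in $PU(V)$. Primitivity implies:
\begin{enumerate}
\item[(P)] the scalars are the only commutative unital $*$-subalgebra of $\End(V)$ invariant under $G$.
\end{enumerate}
Indeed, $G$ permutes the minimal projections of such an algebra, and their images would exhibit $\eta$ as reducible or induced. By Proposition \ref{scramble} it suffices to show that every finite $G\le PU(V)$ with property (P) and no section $A_m$ is $w$-scrambling. We use induction on $\dim V$ and the usual tensor decomposition of Clifford theory.

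The case $\dim V=1$ is trivial. Otherwise $G\ne1$ by (P). Let $N$ be a minimal normal subgroup, and let $\mathcal B$ be the span of its lifts. This is an invariant $*$-algebra, whose center is scalar by (P). Hence $V=V_1\otimes V_2$ with $\mathcal B=\End(V_1)\otimes I$ and $\dim V_1>1$. Every $g\in G$ normalizes $\mathcal B$, so it has the form $g_1\otimes g_2$. The group induced on $V_2$ is a quotient of $G$ with property (P), so it is $w$-scrambling by induction. It remains to treat the group induced on $V_1$.

If $N$ is elementary abelian, apply Lemma \ref{clifford}. Otherwise $N=N_1\times\cdots\times N_n$, with nonabelian simple factors permuted transitively by $G$. Lifts of different factors commute, since their commutators define a homomorphism from a perfect group to the scalars. So the spans $\mathcal B_i$ of the lifts of the $N_i$ commute and generate $\mathcal B$. The center of each $\mathcal B_i$ is then central in $\mathcal B$, and so is scalar. Hence $V_1=W_1\otimes\cdots\otimes W_n$ with $\mathcal B_i=\End(W_i)$.

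Identify each $W_i$ with $W=W_1$ using an element of $G$ that conjugates $N_1$ to $N_i$. Then $G$ acts on $V_1=W^{\otimes n}$ through $J\wr S_n$, where $J$ is the normalizer of $N_1$ in $PU(W)$. By Lemmas \ref{wreath} and \ref{simple} this group is $w$-scrambling. The property passes to tensor products and subgroups, so the proof is complete.
\end{proof}

\end{document}
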